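\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Spherical space forms as smooth affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

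\begin{abstract}
We construct free algebraic actions on smooth complex affine varieties
homotopy equivalent to spheres, by finite groups which have no free linear
action on a sphere. For these groups we realize every finite Swan complex of
suitable dimension by a smooth affine variety. This solves the algebraic
spherical space form problem for groups of order $p^aq^b$: such a group acts
if and only if it has periodic cohomology. In particular, the $pq$-conditions
of the linear theory and Milnor's $2p$-conditions for closed manifolds both
fail for smooth affine varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{section:Intro}
In this paper we study the spherical space form problem in complex algebraic
geometry. It asks which finite groups act freely and algebraically on a smooth
affine variety homotopy equivalent to a sphere, and which homotopy types occur
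as quotients. We show that the answer is not the one given by representation
theory, and we determine the groups which act when their order has at most two
prime factors.

Three versions of the problem are classical, see \cite{Hambleton}. If $G$ acts
freely and linearly on a sphere, then its subgroups of order $pq$ are cyclic
for all primes $p$ and $q$. A group acts freely and smoothly on a sphere
exactly when its subgroups of order $p^2$ and $2p$ are cyclic, by Milnor
\cite{Milnor} and Madsen-Thomas-Wall \cite{MTW}. It acts freely on a finite
complex homotopy equivalent to a sphere exactly when its subgroups of order
$p^2$ are cyclic, by Swan \cite{Swan}. The last condition means that $G$ has
periodic cohomology, and the quotient of such an action is called a Swan
complex.

The algebraic problem lies between the first and the third. Periodic
cohomology is necessary. If $G$ acts freely on the non-zero vectors of a
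complex representation $V$, then it acts freely on the affine quadric
$\{(v,\xi)\in V\times V^*\mid \xi(v)=1\}$, which is homotopy equivalent to a
sphere. The basic question is whether any other group occurs. The topological
constructions do not decide this, because attaching cells and doing surgery
destroy the algebraic structure.

We work with a class of groups that we call admissible
(Definition~\ref{defn:adm}). The following theorem collects our results.

\begin{thm}\label{thm:Main}
Let $G$ be a finite group.
\begin{enumerate}
\item
If $G$ is admissible, there is an integer $n_0\ge 1$ such that every finite
Swan complex with fundamental group $G$ and dimension $2n-1$, where $n_0$
divides $n$, is homotopy equivalent to a smooth complex affine variety.
\item
If $|G|$ has at most two prime factors, then $G$ acts freely and algebraically
on a smooth complex affine variety homotopy equivalent to a sphere if and only
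if $G$ has periodic cohomology.
\item
Such an action exists for every non-abelian group of order $pq$, for every
dihedral group of order $2m$ with $m\ge 3$ odd, and for $\SL_2(\F_p)$ with
$7\le p\le 23$. None of these groups acts freely and linearly on a sphere.
\item
There is a smooth complex affine variety with fundamental group $S_3$ which
is homotopy equivalent to a finite Poincar\'e complex, but not to any closed
topological manifold.
\end{enumerate}
\end{thm}

The proof starts from a representation $V$ of dimension $n$. Affine
modifications along the fixed subspaces turn $V\setminus\{0\}$ into a free
$G$-variety, and they create homology in degree $2n-1$ only. We correct this
homology in two steps, first adding and then removing acyclic subvarieties of
codimension $n$. The subvarieties to be removed must have prescribed
cohomology classes and must be disjoint from their translates. We obtain both
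properties by placing them over curves through the origin of $V$.

\vskip .3cm

{\sl Related works:}
The closest earlier work we know is that of Petrie \cite{Petrie1, Petrie2}.
He let metacyclic groups of odd order act freely on highly connected Brieskorn
manifolds, and then killed the remaining homology by smooth surgery. Only the
first of these steps is algebraic. We have not found an earlier non-linear
example on a smooth variety. By Milnor's theorem, the dihedral examples cannot
come from links of isolated singularities.

Morgan \cite{Morgan} showed that not every finite complex has the homotopy
type of a smooth variety. Guo-Kusakabe-Wang \cite[Problem~5.13]{GKW} ask which
finite complexes with finite fundamental group are realized by the narrower
class of algebraically elliptic manifolds; we do not address ellipticity.
Our modifications are of the kind studied by Kaliman-Zaidenberg \cite{KZ} and
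used by Asok-Dubouloz-{\O}stv{\ae}r \cite{ADO} to build smooth models of
suspensions. We model an affine space with several origins by equations like
those of Danielewski surfaces and of the even-dimensional quadrics of
Asok-Doran-Fasel \cite{ADF}. The module theory in \S~\ref{subsection:Recog} is
in the tradition of \cite{Swan}.

\vskip .3cm

{\sl Outline of the paper:}
Admissible groups are introduced in \S~\ref{section:Groups}, together with a
homological criterion for recognizing a given Swan complex. In
\S~\ref{section:Free} we construct a free $G$-variety with a single non-zero
reduced homology group. Its cohomology classes are represented by acyclic
subvarieties in \S~\ref{section:Cycles}. Theorem~\ref{thm:Main} is proved in
\S~\ref{section:Real}.

\vskip .3cm

{\sl Generalizations:}
We do not prove that every group with periodic cohomology acts. Some of these
groups are not admissible (Remark~\ref{remk:42}), and for them the problem
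remains open.

\section{Admissible groups and Swan complexes}\label{section:Groups}
Throughout, $G$ is a finite group, and varieties and representations are
defined over $\C$. The homology of a variety is the integral homology of its
complex points. An {\sl affine bundle} is a morphism which is Zariski locally
a product with an affine space. It is a homotopy equivalence.

If $Z$ is a smooth closed subvariety of pure codimension $c\ge 1$ in a smooth
connected variety $Y$, there is a Gysin sequence
\begin{equation}\label{eqn:Gysin}
\cdots\to H_j(Y\setminus Z)\to H_j(Y)\to H_{j-2c}(Z)\to
H_{j-1}(Y\setminus Z)\to\cdots,
\end{equation}
natural for maps transversal to $Z$. The map $\pi_1(Y\setminus Z)\to\pi_1(Y)$
is surjective, and it is bijective if $c\ge 2$.

\subsection{Admissible groups}\label{subsection:Adm}
A non-zero representation is called {\sl free} if the group acts freely on its
non-zero vectors.

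\begin{defn}\label{defn:adm}
An {\sl admissible pair} for $G$ is a non-zero representation $V$ together
with a finite $G$-stable set $\sL$ of non-zero proper linear subspaces of $V$
such that
\begin{enumerate}
\item
distinct members of $\sL$ meet only at the origin,
\item
every non-zero vector with non-trivial stabilizer lies in a member of $\sL$,
and
\item
the group $N_L=\{g\in G\mid gL=L\}$ has a free representation for every
$L\in\sL$.
\end{enumerate}
We call $G$ {\sl admissible} if it has an admissible pair.
\end{defn}

A group with a free representation is admissible, with $\sL=\emptyset$.
Condition (2) implies that $V$ is faithful.

An admissible group has periodic cohomology. Indeed, a subgroup
$E\simeq(\Z/p)^2$ would have a common eigenvector $v$, whose stabilizer is
non-trivial. Then $v$ lies in a unique $L\in\sL$ and $E\subseteq N_L$,
contradicting (3).

\begin{prop}\label{prop:Examples}
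The following groups are admissible.
\begin{enumerate}
\item
$A\rtimes Q$, where $Q$ is a cyclic $q$-group and $A$ is cyclic of order prime
to $q$.
\item
Any group with periodic cohomology whose order has at most two prime factors.
\item
$\SL_2(\F_p)$, where $p\ge 5$ and each of $p-1$ and $p+1$ has at most one odd
prime factor.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that the stabilizer of each non-zero vector of a faithful
representation $V$ is cyclic of prime power order. Then the non-zero subspaces
$V^C$, with $C$ of prime order, satisfy the first two conditions of
Definition~\ref{defn:adm}. Moreover, the stabilizer of $V^C$ is the normalizer
of $C$. We use this observation in (1) and (3).

(1) We may assume $Q\neq 1$. Let $C\subseteq Q$ have order $q$. If $C$
centralizes $A$, then all elements of prime order lie in the normal cyclic
subgroup $A\times C$. A faithful character of this subgroup then induces a
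free representation. Otherwise, let $V$ be induced from a faithful character
of $A$. It is faithful and its restriction to $A$ is free, so the stabilizers
of non-zero vectors embed in $Q$. Every subgroup of order $q$ is conjugate to
$C$. The normalizer of $C$ is $C_A(C)\rtimes Q$, which has a free
representation by the first case.

(2) The Sylow subgroups of $G$ are cyclic or generalized quaternion. If they
are all cyclic, then $G$ is a semi-direct product of two cyclic groups of
coprime orders \cite[Chapter~5]{Wolf}. So it is cyclic or covered by (1).

Otherwise, the largest normal subgroup $O$ of odd order is cyclic, and $G/O$
has a unique involution by the Suzuki-Zassenhaus classification
\cite[\S~2]{Hambleton}. The involution of a generalized quaternion group lies
in its commutator subgroup, so it centralizes $O$. Hence $G$ has a unique
involution, and its subgroups of order $2p$ are cyclic. Thus $G$ satisfies all
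$pq$-conditions. It is solvable by Burnside's theorem, so it has a free
representation by a theorem of Zassenhaus \cite[\S~2]{Hambleton}.

(3) Let $V$ be a discrete series representation on which $-1$ acts as $-1$.
Elements of order $p$ fix no non-zero vector of $V$, and $-1$ is the only
involution. So the stabilizer of a non-zero vector has odd order prime to $p$.
By Dickson's list of subgroups, it is cyclic of order dividing $p\pm 1$, hence
of prime power order. The normalizer of a subgroup of odd prime order
different from $p$ is binary dihedral, so it embeds in $SU(2)$.
\end{proof}

\begin{remk}\label{remk:42}
The Frobenius group $\Z/7\rtimes\Z/6$ has periodic cohomology, but it is not
admissible. It has no free representation, so no member of $\sL$ can be
$G$-stable. This forces $V^{\Z/7}=0$, and $V$ is then a multiple of the regular
representation of $\Z/6$. The subspaces $V^{\Z/2}$ and $V^{\Z/3}$ meet
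non-trivially, so they lie in the same $L\in\sL$. Since
$\dim L\ge\frac23\dim V$, this subspace meets all its translates and must be
$G$-stable.
\end{remk}

\subsection{Recognition of Swan complexes}\label{subsection:Recog}
A {\sl finite Swan complex} for $G$ is a finite CW-complex $\Sigma$ of
dimension $2n-1\ge 3$, with fundamental group $G$, whose universal cover
$\wt\Sigma$ is homotopy equivalent to $S^{2n-1}$. It is a Poincar\'e complex,
and $G$ acts trivially on $H_{2n-1}(\wt\Sigma)$ by the Lefschetz formula. Swan
\cite{Swan} proved that every group with periodic cohomology has a finite Swan
complex. Joins of its universal cover then give one in dimension $2kn-1$ for
every $k\ge 1$.

\begin{lem}\label{lem:Free}
Suppose a bounded complex of finitely generated free $\Z G$-modules has only
one non-zero homology module $F$. If $F$ is a free abelian group of rank at
least $2|G|$, then it is a free $\Z G$-module.
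\end{lem}
\begin{proof}
The complex splits below the degree of $F$, so $F$ has finite projective
dimension. Being free over $\Z$, it is projective \cite[VI.8.10]{Brown}. Its
class in $K_0(\Z G)$ is, up to sign, the Euler characteristic of the complex.
Hence $F\oplus(\Z G)^j\simeq(\Z G)^k\oplus(\Z G)^j$ for some $j$ and some
$k\ge 2$. As $\Z G$ is finite over a noetherian ring of dimension one, Bass'
cancellation theorem \cite[IV.3.5]{Bass} gives $F\simeq(\Z G)^k$.
\end{proof}

\begin{prop}\label{prop:Recog}
Let $\Sigma$ be a finite Swan complex for $G$ of dimension $2n-1$. Let $Y$ be a
simply connected smooth quasi-projective variety with a free $G$-action.
Assume that its reduced homology is concentrated in degree $2n$ and that
$K=H_{2n}(Y)$ is torsion-free. Let $B$ be a free $G$-set with
\[
|B|=\rank K+1\ge 2|G|.
\]
Then there is a $G$-linear map $\rho:K\to\Z[B]$ with the following property.

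Let $Y_1$ be the product of $Y$ with a representation of $G$, and let
$Y'\subseteq Y_1$ be a simply connected $G$-invariant open subset. Suppose
$H_*(Y_1,Y')$ is concentrated in degree $2n$, where it is $G$-isomorphic to
$\Z[B]$ in such a way that $K\to H_{2n}(Y_1,Y')$ becomes $\rho$. Then $Y'/G$ is
homotopy equivalent to $\Sigma$.
\end{prop}
\begin{proof}
Since $Y$ is $(2n-1)$-connected, there is a $G$-map $\phi:\wt\Sigma\to Y$. The
reduced homology of its mapping cone is a single module $F$, in degree $2n$,
and there is an exact sequence
\[
0\to K\xrightarrow{\rho}F\to H_{2n-1}(\wt\Sigma)=\Z\to 0.
\]
The variety $Y/G$ has the homotopy type of a finite complex, so
Lemma~\ref{lem:Free} allows us to identify $F$ with $\Z[B]$. This defines
$\rho$.

Now let $Y'$ be as stated. Its only non-zero reduced homology group is
$H_{2n-1}(Y')=\coker\rho=\Z$. The pair $(Y_1,Y')$ is $(2n-1)$-connected by the
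Hurewicz theorem. So $\phi$ is $G$-homotopic in $Y_1$ to a $G$-map
$\phi':\wt\Sigma\to Y'$, whose degree we call $d$. The homotopy induces a
$G$-endomorphism $\theta$ of $\Z[B]$ which satisfies $\theta\rho=\rho$ and acts
by $d$ on $\coker\rho$. Thus $\theta-{\rm id}$ factors through the trivial
module $\Z$. Its image consists of invariant elements, and these map to $|G|\Z$
in $\coker\rho$. Hence $d\equiv 1\pmod{|G|}$.

Let $e_1,\dots,e_s$ represent the orbits of top cells of $\wt\Sigma$. The
fundamental cycle is invariant and indivisible, so it equals
$\sum_j a_j\sum_{g}ge_j$ with $\gcd(a_1,\dots,a_s)=1$. Alter $\phi'$
equivariantly on the orbit of $e_j$ by an element $c_j$ of
$\pi_{2n-1}(Y')=\Z$. This changes $d$ by $|G|\sum_j a_jc_j$, so we can arrange
that $d=1$. The induced map $\Sigma\to Y'/G$ is then an isomorphism on
fundamental groups and on the homology of universal covers. It is a homotopy
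equivalence by Whitehead's theorem.
\end{proof}

\section{Free modifications of a representation}\label{section:Free}
Let $(V_0,\sL_0)$ be an admissible pair for $G$. Fix $r\ge 3$ such that
$N_{L_0}$ has a free representation of dimension $r\dim L_0$ for every
$L_0\in\sL_0$. We set
\[
V=V_0\otimes\C^r,\qquad \sL=\{L_0\otimes\C^r\mid L_0\in\sL_0\},\qquad
n=\dim V.
\]
This is again an admissible pair. For condition (2), note that a non-zero
fixed space $V_0^g$ with $g\neq1$ is covered by finitely many members of
$\sL_0$, so it lies in one of them. Each $L\in\sL$ has dimension and codimension
at least three. An invariant Hermitian form gives decompositions
$V=L\oplus L^\perp$, and we write $v=v_L+v_L^\perp$ accordingly.

\subsection{Equivariant maps with finitely many zeros}\label{subsection:Maps}
For $L\in\sL$, let $W_L$ be a free representation of $N_L$ with
$\dim W_L=\dim L$.

\begin{lem}\label{lem:Maps}
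There is an $N_L$-equivariant polynomial map $f_L:W_L\to L$ whose zero set
$S_L$ is finite and contains $0$ and at least one other point, and whose
differential is invertible at each point of $S_L\setminus\{0\}$.
\end{lem}
\begin{proof}
Fix $y_0\neq 0$ in $W_L$. Choose $D$ so large that the values and differentials
of a polynomial map of degree at most $D$ can be prescribed at any $2|N_L|+1$
points. Let $E$ be the space of equivariant polynomial maps $W_L\to L$ of
degree at most $D$ which vanish at $0$ and $y_0$. Since $W_L$ is free, averaging
over $N_L$ shows that the differential at $y_0$ maps $E$ onto $\Hom(W_L,L)$. It
also shows that evaluation at $y$ maps $E$ onto $L$ for every $y$ outside
$\{0\}\cup N_Ly_0$. The pairs $(f,y)$ with $y$ outside this set and $f(y)=0$
therefore form a smooth variety of dimension $\dim E$. By generic smoothness
of its projection to $E$, a general member of $E$ has the required properties.
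\end{proof}

We choose $W_L$ and $f_L$ for one $L$ in each $G$-orbit and transport them to
the other members of the orbit. Then $G$ acts on $\coprod_L W_L$ and the maps
$f_L$ are jointly equivariant. The $G$-set $\coprod_L(S_L\setminus\{0\})$ is
free. Let $\lambda$ be its cardinality and let $\kappa$ be the number of
$G$-orbits in $\sL$. Then
\begin{equation}\label{eqn:count}
|G|\ \text{divides}\ \lambda,\qquad \lambda\ge\kappa|G|.
\end{equation}

\subsection{The modification}\label{subsection:Modif}
The construction depends on positive integers $\nu$ and $m$. They will be
chosen in \S~\ref{subsection:Origins} and Lemma~\ref{lem:Cartier},
respectively.

Let $P_L$ be the space of homogeneous polynomial maps $L^\perp\to L$ of degree
$m$. We define
\[
X_L=\{(v,y_L,u_L)\in V\times W_L\times P_L\mid
v_L=f_L(y_L)+u_L(v_L^\perp)\}.
\]
This is an affine space with coordinates $(v_L^\perp,y_L,u_L)$. Its projection to
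$V$ is an affine bundle over $V\setminus L$, because $u_L\mapsto u_L(v_L^\perp)$
is surjective there. The fiber over $v\in L$ is $f_L^{-1}(v)\times P_L$.

To have enough points over the origin we add one more factor. Let
$h(z)=(z-1)\cdots(z-\nu)$ and
\[
X_0=\{(v,z,\xi)\in V\times\C^G\times(V^*)^G\mid
h(z_g)=\xi_g(v)\ \text{for all}\ g\in G\}.
\]
Here the exponent $G$ denotes tuples indexed by $G$. The group acts on $V$ and
$V^*$ and translates the indices. The map $X_0\to V$ is smooth, and it is an
affine bundle over $V\setminus\{0\}$. Its fiber over $0$ is a disjoint union of
affine spaces indexed by $T=\{1,\dots,\nu\}^G$.

Let $\pi:\ov Y\to V$ be the fiber product over $V$ of $X_0$ and all the $X_L$.
It is an affine $G$-scheme. The reduced fiber over $0$ is a disjoint union of
affine spaces $O_i$, indexed by
\[
i=(\sigma,\tau)\in\Bigl(\prod_{L\in\sL}S_L\Bigr)\times T.
\]
We call $i$ {\sl ordinary} if $\sigma_L\neq 0$ for all $L$. We call it
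{\sl exceptional at $L$} if $\sigma_L=0$ and $\sigma_{L'}\neq 0$ for all
$L'\neq L$. We set
\[
U=\pi^{-1}(V\setminus\{0\}),\qquad E_L=\pi^{-1}(L\setminus\{0\}),\qquad
V^\circ=(V\setminus\{0\})\setminus\bigcup_L L.
\]

\begin{lem}\label{lem:Local}
The scheme $\ov Y$ has the following properties.
\begin{enumerate}
\item
The map $\pi$ is an affine bundle over $V^\circ$.
\item
The open subset $U$ is smooth, $\pi$ is transversal to $L\setminus\{0\}$, and
$y_L:E_L\to W_L\setminus S_L$ is an affine bundle.
\item
The group $G$ acts freely on $U$.
\item
If $i$ is ordinary, then $\pi$ is smooth along $O_i$. If $i$ is exceptional at
$L$, then $\ov Y\to X_L$ is smooth along $O_i$, and $O_i$ is defined in a
neighborhood by $v_L^\perp=0$, $y_L=0$. In both cases $\ov Y$ is smooth along
$O_i$, and $O_i$ has codimension $n$.
\end{enumerate}
\end{lem}
\begin{proof}
Over $V^\circ$ all factors are affine bundles. Over a neighborhood of
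$L\setminus\{0\}$ all factors other than $X_L$ are affine bundles, because the
members of $\sL$ meet only at the origin. This gives (1) and (2).

Suppose $g\neq 1$ fixes a point of $U$ over $v$. Then $v$ lies in a unique $L$,
so $g\in N_L$ and $g$ fixes $y_L$. As $W_L$ is free, we get $y_L=0$ and
$v=f_L(0)=0$. This contradiction proves (3).

The map $X_L\to V$ is smooth at any point where $df_L$ is invertible at $y_L$.
Hence (4) follows from Lemma~\ref{lem:Maps}.
\end{proof}

The only non-zero reduced homology group of $W_L\setminus S_L$ is $\Z[S_L]$, in
degree $2\dim L-1$. Its basis element $[s]$ is a small sphere around $s$. The
map $f_L:W_L\setminus S_L\to L\setminus\{0\}$ induces a homomorphism
$\deg:\Z[S_L]\to\Z$. We have $\deg[s]=1$ for $s\neq 0$, so $\deg$ is surjective.

\begin{prop}\label{prop:HU}
The variety $U$ is simply connected, its reduced homology is concentrated in
degree $2n-1$, and $H_{2n-1}(U)$ is isomorphic to
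\[
\Lambda=\Bigl\{(k,(z_L))\in\Z\oplus\bigoplus_L\Z[S_L]\ \Big|\
\deg z_L=k\ \text{for all}\ L\Bigr\}.
\]
The coordinate $k$ is the image in $H_{2n-1}(V\setminus\{0\})$, and $z_L$ is the
image under the Gysin map of $E_L$. In particular, $\Lambda$ is free abelian of
rank $1+\lambda$.
\end{prop}
\begin{proof}
The dense open subset $\pi^{-1}(V^\circ)$ is homotopy equivalent to the simply
connected space $V^\circ$. So $U$ is simply connected.

Let $c_L$ be the codimension of $L$. The map $\pi$ relates the Gysin sequences
of $\coprod E_L\subset U$ and $\coprod(L\setminus\{0\})\subset V\setminus\{0\}$,
and it is an isomorphism on the homology of the open complements. We obtain a
long exact sequence
\[
\cdots\to H_j(U)\to H_j(V\setminus\{0\})\oplus\bigoplus_L H_{j-2c_L}(E_L)\to
\bigoplus_L H_{j-2c_L}(L\setminus\{0\})\to\cdots.
\]
The map $H_*(E_L)\to H_*(L\setminus\{0\})$ is an isomorphism in degree zero and
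is the surjection $\deg$ in degree $2\dim L-1$. Both sides vanish in all other
degrees. Since $2\dim L-1+2c_L=2n-1$, the result follows.
\end{proof}

\subsection{Adding origins}\label{subsection:Origins}
For large $\nu$, the set $T$ contains as many free $G$-orbits as we like. We fix
$\nu$ and a free $G$-set of indices $I=I_{\rm ord}\amalg I_{\rm exc}$ such that
\begin{enumerate}
\item
$I_{\rm exc}$ consists of $\kappa$ orbits of exceptional indices, and for every
$L$ it contains an index which is exceptional at $L$,
\item
$I_{\rm ord}$ consists of ordinary indices, and every
$\sigma\in\prod_L(S_L\setminus\{0\})$ occurs in one of them, and
\item
$|I|\ge\lambda+2|G|$.
\end{enumerate}
By \eqref{eqn:count}, the number $|I|-\lambda$ is a multiple of $|G|$ and is at
most $|I_{\rm ord}|$. So we can also fix a $G$-subset
\begin{equation}\label{eqn:B}
B\subseteq I_{\rm ord}\quad\text{with}\quad |B|=|I|-\lambda\ge 2|G|.
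\end{equation}
None of these choices involves $m$. We define
\[
Y=U\cup\coprod_{i\in I}O_i.
\]
This is an open subscheme of $\ov Y$. By Lemma~\ref{lem:Local} it is smooth,
and $G$ acts freely on it because $I$ is a free $G$-set.

\begin{prop}\label{prop:HY}
The variety $Y$ is simply connected and its reduced homology is concentrated
in degree $2n$. For $K=H_{2n}(Y)$, the Gysin maps of the $O_i$ give an exact
sequence
\begin{equation}\label{eqn:K}
0\to K\to\Z[I]\xrightarrow{\alpha}\Lambda\to 0.
\end{equation}
In particular, $K$ is torsion-free and $\rank K+1=|B|$.
\end{prop}
\begin{proof}
By \eqref{eqn:Gysin} and Proposition~\ref{prop:HU}, we only need to show that
the boundary map $\alpha$ is surjective. For $i=(\sigma,\tau)$, the class
$\alpha(i)$ is the boundary of a small ball transversal to $O_i$. On this ball
$y_L$ stays close to $\sigma_L$. So the coordinate $z_L$ of $\alpha(i)$ is a
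multiple of $[\sigma_L]$, for every $L$.

If $i$ is ordinary, then $v$ is a system of coordinates on the ball, so $k=1$.
The relations $\deg z_L=k$ now give $\alpha(i)=(1,([\sigma_L])_L)$. If $i$ is
exceptional at $L$, then $(v_L^\perp,y_L)$ is a system of coordinates on the
ball. Its boundary meets $E_L$ transversally in a small sphere around $y_L=0$.
So $z_L=[0]$ in this case.

Take an element of $\Lambda$. After subtracting multiples of exceptional
classes, we may assume that no $z_L$ involves $[0]$. After subtracting a
multiple of an ordinary class, we may also assume $k=0$. What remains is a sum
of elements $[s]-[s']$, with $s$ and $s'$ in the same set $S_L\setminus\{0\}$.
Each of these is the difference of two ordinary classes.
\end{proof}

\section{Acyclic subvarieties with prescribed classes}\label{section:Cycles}
In this section we show that every linear form on $K$ is the Gysin map of a
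smooth acyclic subvariety of $Y\times\A^k$, for some $k$. The subvariety will
lie over a curve in $V$.

\subsection{Curves through the origin}\label{subsection:Curves}
We use parabolas rather than lines, since $G$ may contain scalars.

\begin{lem}\label{lem:Curves}
There are closed immersions $\gamma_b:\A^1\to V$, for $b\in B$, with
$\gamma_b(0)=0$ and $\gamma_{gb}=g\gamma_b$, such that
\begin{enumerate}
\item
the sets $\gamma_b(\A^1\setminus\{0\})$ are pairwise disjoint and lie in
$V^\circ$, and
\item
for all $b$ and $L$, the vector $\gamma_b(t)_L$ is a regular value of $f_L$ for
all but finitely many $t$.
\end{enumerate}
\end{lem}
\begin{proof}
For $b$ in a set of orbit representatives, put $\gamma_b(t)=te_b+t^2e_b'$ with
$e_b,e_b'\in V$ general. Extend the definition by equivariance. These maps are
closed immersions. Condition (2) holds because $\gamma_b(1)_L$ is a general
point of $L$, so it lies outside the closure of the set of critical values.

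Fix $g\neq 1$ and $t,t'\neq 0$. The equation $g\gamma_b(t)=\gamma_b(t')$ reads
\[
(tg-t')e_b+(t^2g-t'^2)e_b'=0.
\]
If both operators were zero, then $g$ would be the scalar $t'/t=(t'/t)^2$, which
is $1$. Both operators come from $V_0$ by tensoring with $\C^r$. So the equation
imposes at least $r\ge 3$ linear conditions on $(e_b,e_b')$. As $(t,t')$ has
only two parameters, a general choice admits no solution. Meeting a translate
of the curve of another representative, or meeting some $L$, also imposes at
least three linear conditions for fixed non-zero parameters. This proves (1).
\end{proof}

Let $\ov\Gamma_b\subset\ov Y$ be the scheme-theoretic inverse image of
$\gamma_b(\A^1)$. It is an affine scheme. We set
\[
\Gamma_b=\ov\Gamma_b\cap Y,\qquad \Gamma_b^\circ=(\Gamma_b\cap U)\cup O_b.
\]
The scheme $\Gamma_b$ is defined in $Y$ by $n-1$ equations, so none of its
components lies in an $O_i$. Its open part $\Gamma_b\cap U$ is an affine bundle
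over $\A^1\setminus\{0\}$. Hence $\Gamma_b$ is an irreducible, generically reduced
local complete intersection of codimension $n-1$. In particular, it is
integral.

\begin{lem}\label{lem:Acyclic}
The varieties $\Gamma_b^\circ$ are smooth, acyclic and pairwise disjoint.
\end{lem}
\begin{proof}
Disjointness follows from Lemma~\ref{lem:Curves}. Since $b$ is ordinary, the
map $\Gamma_b^\circ\to\A^1$ is smooth. It is an affine bundle away from $0$, and
its fiber over $0$ is the affine space $O_b$. The five lemma, applied to
\eqref{eqn:Gysin}, shows that it is an isomorphism on homology.
\end{proof}

The variety $\Gamma_b$ can be singular along the exceptional $O_i$. The
parameter $m$ was introduced to deal with this.

\begin{lem}\label{lem:Cartier}
If $m$ is large enough, then for all $b\in B$ and $i\in I$ there is a Cartier
divisor $D_{b,i}$ on $\ov\Gamma_b$ which is supported on $O_i$ and whose
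associated cycle is $[O_i]$.
\end{lem}
\begin{proof}
Let $t$ be the coordinate on $\A^1$. If $i$ is ordinary, then $t$ is an equation
for $O_i$ in a neighborhood of $O_i$.

Suppose $i$ is exceptional at $L$. Let $R$ be the germ at the origin of
\[
\{(t,y)\in\A^1\times W_L\mid\gamma_b(t)_L-f_L(y)=0\}.
\]
It does not depend on $m$. It is defined by $\dim L$ equations, and it meets
$t=0$ only at the origin. So $R$ is a complete intersection curve on each of
whose branches $t$ is non-constant. By Lemma~\ref{lem:Curves}(2), it is
generically \'etale over $\A^1$. Hence it is reduced.

Choose a rational function on $R$ of order one on one branch of the
normalization and of order zero on the others. Write it as $g_1/g_2$, where
$g_1,g_2$ are polynomials in $(t,y)$ which vanish at the origin and are not zero
divisors on $R$. The lengths $\ell_j$ of $\sO_R/(g_j)$ satisfy
$\ell_1-\ell_2=1$.

Let $\fm$ be the maximal ideal of $\sO_{\A^1\times W_L,0}$. Let $J_j$ be the ideal
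generated by $g_j$ and the components of $\gamma_b(t)_L-f_L(y)$. It is
$\fm$-primary of colength $\ell_j$. We take $m$ so large that $t^m\in\fm J_j$
for $j=1,2$. There are only finitely many pairs $(b,L)$, so one $m$ serves for
all of them.

The inverse image of the curve $\gamma_b$ in $X_L$ is the subscheme of
$\A^1\times W_L\times P_L$ defined by
\begin{equation}\label{eqn:perturb}
\gamma_b(t)_L-f_L(y)-u\bigl(\gamma_b(t)_L^\perp\bigr)=0.
\end{equation}
The last term is divisible by $t^m$. In the local ring of any point
$(0,0,u)$, let $J_j'$ be the ideal generated by $g_j$ and the components of
\eqref{eqn:perturb}. In this ring we have $J_j'\subseteq J_j$ and
$J_j=J_j'+\fm J_j$. Nakayama's lemma gives $J_j'=J_j$. So near
$\{(0,0)\}\times P_L$, the function $g_j$ cuts out on \eqref{eqn:perturb} a
subscheme which is supported on $\{(0,0)\}\times P_L$ and has multiplicity
$\ell_j$.

By Lemma~\ref{lem:Local}(4), the map from $\Gamma_b$ to the scheme
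\eqref{eqn:perturb} is smooth along $O_i$. Hence $g_j$ has cycle $\ell_j[O_i]$
on a Zariski neighborhood of $O_i$ in $\Gamma_b$. We let $D_{b,i}$ be given by
$g_1/g_2$ on such a neighborhood and by $1$ on $\ov\Gamma_b\setminus O_i$.
\end{proof}

From now on, $m$ is fixed as in Lemma~\ref{lem:Cartier}.

\subsection{Representing cohomology classes}\label{subsection:Classes}

\begin{prop}\label{prop:Cycles}
Let $b\in B$ and let $\psi:K\to\Z$ be a homomorphism of abelian groups. For
all large $k$ there is a smooth acyclic closed subvariety
$Z\subset Y\times\A^k$ of codimension $n$, contained in
$\Gamma_b^\circ\times\A^k$, whose Gysin map
\[
K=H_{2n}(Y\times\A^k)\to H_0(Z)=\Z
\]
is $\psi$.
\end{prop}
\begin{proof}
Since $\Lambda$ is free abelian, \eqref{eqn:K} shows that $\psi$ extends to
$\Z[I]$. Let $a_i$ be the value of an extension on $i\in I$. We consider the
line bundle
\[
\sM=\sO\Bigl(\sum_{i\in I}a_iD_{b,i}\Bigr)
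\]
on $\ov\Gamma_b$.

Let $D=\ov\Gamma_b\setminus\Gamma_b^\circ$, with its reduced structure. This is
the disjoint union of all the affine spaces $O_i$ with $i\neq b$, including
those with $i\notin I$. Hence $\sM|_D$ is trivial. As $\ov\Gamma_b$ is affine,
$\sM$ has a global section $s_0$ which vanishes nowhere on $D$. For large $k$
we can also choose global sections $s_1,\dots,s_k$ generating the subsheaf of
sections of $\sM$ which vanish on $D$. We define
\[
Z=\Bigl\{(x,w)\in\ov\Gamma_b\times\A^k\ \Big|\
s_0(x)+\sum_{j=1}^kw_js_j(x)=0\Bigr\}.
\]

Over $D$ the equation has no solution. So $Z$ lies in
$\Gamma_b^\circ\times\A^k$ and is closed in $Y\times\A^k$. Over $\Gamma_b^\circ$
the sections $s_1,\dots,s_k$ generate $\sM$. So $Z\to\Gamma_b^\circ$ is an
affine bundle of relative dimension $k-1$. By Lemma~\ref{lem:Acyclic}, the
variety $Z$ is smooth and acyclic, and it has codimension $n$.

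On the integral variety $\Gamma_b\times\A^k$, the subvariety $Z$ is the divisor
of a section of the pullback of $\sM$. It is therefore rationally equivalent
to $\sum_ia_i[O_i\times\A^k]$, and the two cycles have the same class in
$H^{2n}(Y\times\A^k)$. In degree $2n$, the Gysin map of a connected smooth
closed subvariety of codimension $n$ is evaluation of its class. The class of
$O_i$ gives the $i$-th coordinate on $K\subset\Z[I]$. Hence the Gysin map of
$Z$ is $\psi$.
\end{proof}

\section{Realization of Swan complexes}\label{section:Real}
We can now prove the precise form of Theorem~\ref{thm:Main}(1).

\begin{thm}\label{thm:Real}
Let $(V_0,\sL_0)$ be an admissible pair for $G$. Let $r\ge 3$ be such that
$N_{L_0}$ has a free representation of dimension $r\dim L_0$ for all
$L_0\in\sL_0$, and put $n=r\dim V_0$. Then every finite Swan complex $\Sigma$
for $G$ of dimension $2n-1$ is homotopy equivalent to a smooth affine variety
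$X$. The universal cover of $X$ is a smooth affine variety, homotopy
equivalent to $S^{2n-1}$, on which $G$ acts freely and algebraically.
\end{thm}
\begin{proof}
We take $Y$ and $B$ from \S~\ref{section:Free}. By Proposition~\ref{prop:HY}
and \eqref{eqn:B}, they satisfy the hypotheses of
Proposition~\ref{prop:Recog}. Let $\rho:K\to\Z[B]$ be the resulting map, with
components $\rho_b:K\to\Z$.

For $b$ in a set of orbit representatives of $B$, let $Z_b\subset Y\times\A^k$
be given by Proposition~\ref{prop:Cycles} for $\psi=\rho_b$. We use the same
$k$ for all representatives. Let
\[
Y_1=Y\times(\A^k)^B,
\]
where $G$ permutes the factors $\A^k$. For a representative $b$ and $g\in G$,
we set
\[
Z_b'=\{(x,w)\in Y_1\mid(x,w_b)\in Z_b\},\qquad Z_{gb}'=gZ_b'.
\]
For every $b\in B$, the closed subvariety $Z_b'$ is smooth and acyclic, has
codimension $n$, and lies over $\Gamma_b^\circ$. These subvarieties are pairwise
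disjoint by Lemma~\ref{lem:Acyclic}.

Let $Y'$ be the complement of their union. It is $G$-invariant, and it is
simply connected since $n\ge 2$. By the Thom isomorphism, $H_*(Y_1,Y')$ is the
$G$-module $\Z[B]$ in degree $2n$. The map $K\to H_{2n}(Y_1,Y')$ is $G$-linear
and has the same components as $\rho$ at the orbit representatives, so it
equals $\rho$. Proposition~\ref{prop:Recog} shows that $Y'/G$ is homotopy
equivalent to $\Sigma$.

Since $G$ acts freely on the smooth quasi-affine variety $Y'$, the quotient
$Y'/G$ is smooth and quasi-projective. By Jouanolou's lemma
\cite[Lemme~1.5]{Jouanolou}, there is an affine bundle $X\to Y'/G$ with $X$
affine. Its universal cover is $X\times_{Y'/G}Y'$, which is finite \'etale over
$X$ and hence smooth and affine.
\end{proof}

\vskip .3cm

{\sl Proof of Theorem~\ref{thm:Main}:}
Part (1) follows from Theorem~\ref{thm:Real}. For $n_0$ we can take $3\dim V_0$
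times the product of the dimensions of chosen free representations of the
groups $N_{L_0}$.

An admissible group has periodic cohomology. By Swan's theorem, it has a
finite Swan complex of dimension $2n-1$ for some multiple $n$ of $n_0$. So
every admissible group acts freely and algebraically on a smooth affine
variety homotopy equivalent to a sphere. Conversely, a finite group acting
freely on a finite-dimensional complex homotopy equivalent to a sphere has
periodic cohomology. Part (2) now follows from
Proposition~\ref{prop:Examples}(2).

The groups in (3) are admissible by Proposition~\ref{prop:Examples}. The
non-abelian groups of order $pq$ and the dihedral groups violate the
$pq$-conditions. By a theorem of Zassenhaus, $\SL_2(\F_5)$ is the only
non-trivial perfect group with a free representation
\cite[Chapter~6]{Wolf}. This proves (3).

For (4), let $X$ be a smooth affine variety homotopy equivalent to a finite
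Swan complex for $S_3$. Suppose it is homotopy equivalent to a closed
topological manifold. The universal cover of this manifold is then a closed
manifold with the homology of a sphere and a free action of $S_3$. This
contradicts Milnor's theorem \cite{Milnor} that all subgroups of order $2p$ of
a group with such an action are cyclic.
$\hfill\square$

\begin{exm}\label{exm:S3}
For $G=S_3$, let $V_0$ be the two-dimensional reflection representation and let
$\sL_0$ consist of its three mirrors. Each mirror has stabilizer $\Z/2$, so
every $r\ge 3$ is allowed. Swan \cite{Swan} constructed a finite
three-dimensional Swan complex for $S_3$. Taking joins, we find that $S_3$ acts
freely and algebraically on a smooth affine variety homotopy equivalent to
$S^{4r-1}$, for every $r\ge 3$.
\end{exm}

\end{document}
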